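\documentclass[pagesize]{scrartcl}
\usepackage[intlimits]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\per}{{\mathcal T}}
\newcommand{\perf}{\frac{2\pi}{\per}}
\newcommand{\SR}{\mathscr{S}}
\newcommand{\TDR}{\mathscr{S}'}
\newcommand{\FT}{\mathscr{F}}
\newcommand{\iFT}{\mathscr{F}^{-1}}
\newcommand{\Gperp}{\varGamma^{\bot}}
\newcommand{\GTP}{\varGamma^{\mathrm{TP}}}
\newcommand{\gTP}{\gamma^{\mathrm{TP}}}
\newcommand{\proj}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Div}{div}

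\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the estimates of the time-periodic Stokes and Oseen
fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Eiter and Kyed on the time-periodic
Stokes and Oseen fundamental solutions in dimension $n\geq 2$. The purely
periodic part is written as an explicit kernel minus its time average, and a
single elementary bound on this kernel yields both integrability and pointwise
decay. The decay estimate is obtained uniformly in time.
\end{abstract}

\section{Introduction}

Kyed \cite{Kyed} constructed a fundamental solution to the time-periodic Stokes
equations. Eiter and Kyed \cite{EK} added the Oseen case and proved, for both
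systems, integrability properties, pointwise decay and an $L^q$ estimate of the
associated convolution operator. Estimates of this kind are now a standard tool
in the study of the far field of time-periodic flows; see for example
\cite{Eiter,EKS,ES}. The purpose of this note is to give a short proof of the
main theorem of \cite{EK}.

Fix a dimension $n\geq2$, a period $\per>0$ and a number $\lambda\in\R$. Put
$\torus\coloneqq\R/\per\Z$ and $G\coloneqq\torus\times\Rn$, so that functions on
$G$ are $\per$-periodic in time. We consider
\begin{equation}\label{system}
\partial_t u-\Delta u+\lambda\partial_1u+\nabla\mathfrak p=f,\qquad \Div u=0
\qquad\text{in }G,
\end{equation}
which is the Stokes system for $\lambda=0$ and the Oseen system otherwise. A
fundamental solution to \eqref{system} is a pair of tempered distributions
$(\GTP,\gTP)\in\TDR(G)^{n\times n}\times\TDR(G)^n$ such that, with summation
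over repeated indices,
\begin{equation}\label{fundeq}
(\partial_t-\Delta+\lambda\partial_1)\GTP_{ij}+\partial_i\gTP_j
=\delta_{ij}\delta_G,\qquad \partial_i\GTP_{ij}=0.
\end{equation}
As in \cite{EK}, its steady-state part is taken from the classical theory. We
denote by $(\varGamma,\gamma)$ the steady-state Stokes ($\lambda=0$) or Oseen
($\lambda\neq0$) fundamental solution; see \cite[IV.2 and VII.3]{Galdi}. The
explicit form of $\varGamma$ plays no role below. We only need that
$\varGamma\in\TDR(\Rn)^{n\times n}$ and
\begin{equation}\label{steady}
(-\Delta+\lambda\partial_1)\varGamma_{ij}+\partial_i\gamma_j
=\delta_{ij}\delta_\Rn,\qquad \partial_i\varGamma_{ij}=0,\qquad
\gamma_j(x)=\frac{x_j}{\omega_n\abs{x}^n},
\end{equation}
where $\omega_n$ is the area of the unit sphere in $\Rn$. We prove the following
theorem.

\begin{thm}\label{MainThm}
Let $n\geq2$ and $\lambda\in\R$, and let
\begin{equation}\label{defperp}
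\Gperp\coloneqq\iFT_G\bigg[
\frac{1-\delta_\Z(k)}{\abs{\xi}^2+i(\perf k+\lambda\xi_1)}
\bigg(I-\frac{\xi\otimes\xi}{\abs{\xi}^2}\bigg)\bigg]\in\TDR(G)^{n\times n}.
\end{equation}
Then $\GTP\coloneqq\varGamma\otimes1_\torus+\Gperp$ and
$\gTP\coloneqq\gamma\otimes\delta_\torus$ solve \eqref{fundeq}, and
\begin{align}
&\forall q\in\Big(1,\frac{n+2}{n}\Big):\quad
\Gperp\in L^q(G)^{n\times n},\label{int0}\\
&\forall q\in\Big[1,\frac{n+2}{n+1}\Big):\quad
\partial_j\Gperp\in L^q(G)^{n\times n}\quad(j=1,\dots,n),\label{int1}\\
&\forall\alpha\in\N_0^n\ \exists C>0\ \forall r\in[1,\infty]\ \forall x\neq0:\quad
\norm{D_x^\alpha\Gperp(\cdot,x)}_{L^r(\torus)}\leq
\frac{C}{\abs{x}^{n+\abs{\alpha}}},\label{decay}\\
&\forall q\in(1,\infty)\ \exists C>0\ \forall F\in\SR(G)^n:\quad
\norm{\Gperp*F}_{W^{1,2,q}(G)}\leq C\norm{F}_{L^q(G)}.\label{maxreg}
\end{align}
\end{thm}

This is \cite[Theorem 1.1]{EK}, except that \eqref{decay} is stated there only
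for $r<\infty$ and $\abs{x}\geq\varepsilon$, with a constant that may depend on
$r$ and $\varepsilon$.

In \cite{EK}, following \cite{Kyed}, the decay estimate is derived one time
frequency $k$ at a time. Each mode is expressed through the convolution of the
Laplace fundamental solution with a Hankel function kernel, this convolution is
estimated on three regions with control of the dependence on $k$, and the modes
are summed by the Hausdorff--Young inequality. A separate argument gives
\eqref{int0} and \eqref{int1}. It rests on two factorizations of the symbol,
kernel estimates for fractional integrals on $\torus$ and $\Rn$, and the
transference of Marcinkiewicz multipliers to $G$.

We invert the Fourier transform in time first, which can be done in closed form.
The outcome is
\begin{equation}\label{idea}
\Gperp=K-\int_\torus K(s,\cdot)\dd s,\qquad
\abs{D_x^\alpha K(t,x)}\leq C\big(\sqrt t+\abs{x}\big)^{-n-\abs{\alpha}}
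\quad(0<t\leq\per),
\end{equation}
where $K(t,\cdot)$ is the Helmholtz projection of a heat kernel with drift plus
a Schwartz function. One splitting of a Fourier integral proves the bound in
\eqref{idea} for all $n$, $\lambda$ and $\alpha$, and
\eqref{int0}--\eqref{decay} can be read off from it. No special functions,
summation over modes or multiplier theorems are involved. Finally,
\eqref{int1} reduces \eqref{maxreg} to the Marcinkiewicz theorem for dilation
invariant symbols on Euclidean space.

Several ingredients come from earlier work. The closed form is a variant of the
classical formula for periodic solutions of $y'+ay=f$. The bound in \eqref{idea}
is the one known for the non-stationary Stokes kernel (see for example
\cite[Proposition 11.1]{LR}), and Lemma \ref{FourierLem}, from which we derive
it, is a standard fact; compare Shibata and Shimizu \cite{SS}. Closest to our
approach are the works of Kang, Miura and Tsai \cite{KMT} and Aoyama
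\cite[Lemma 3.1]{Aoyama}. For $n=3$ and $\lambda=0$, they use the non-stationary
Stokes kernel to show that periodic forces with vanishing mean generate flows
with improved decay. Aoyama does so by subtracting from the kernel, on each
period, its value at a fixed time. The same cancellation underlies our kernel
$K$. Here, however, the resulting series is summed exactly on the Fourier side,
and for this reason the drift term requires no additional work.

\begin{rem}
The representation \eqref{idea} also describes the singularity at $x=0$. Let
$1\leq r<\infty$ and $0\leq\theta<1/r$. Since
$(\sqrt t+\abs{x})^{-n-\abs{\alpha}}\leq
t^{-\theta}\abs{x}^{2\theta-n-\abs{\alpha}}$, it gives
\[
\norm{D_x^\alpha\Gperp(\cdot,x)}_{L^r(\torus)}
\leq C\abs{x}^{2\theta-n-\abs{\alpha}}\qquad(x\neq0).
\]
For $n=2$, $\lambda=0$ and $\abs{\alpha}\leq1$, such estimates were obtained by
Hishida and Kyed \cite[Lemma 2.2]{HK} by means of Bessel functions and
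transference.
\end{rem}

\section{Preliminaries}

We represent $\torus$ by the interval $(0,\per]$ and give it total mass one, that
is, $\int_\torus f\dd t\coloneqq\frac1\per\int_0^\per f(t)\dd t$. Convolutions on
$G$ and the norm $\norm{\cdot}_q$ of $L^q(G)$ refer to the product of this
measure with the Lebesgue measure. The operator
\[
\proj f\coloneqq f-\int_\torus f(s,\cdot)\dd s
\]
removes the time average. It is bounded on $L^q(G)$ for $1\leq q\leq\infty$ and
commutes with spatial derivatives. The space $W^{1,2,q}(G)$ is the closure of
$C_0^\infty(G)$ in the norm
$\big(\norm{\partial_tu}_q^q+\sum_{\abs{\alpha}\leq2}\norm{D_x^\alpha u}_q^q\big)^{1/q}$.

The Schwartz--Bruhat space $\SR(G)$ consists of the smooth functions on $G$ all
of whose derivatives decay rapidly in $x$, and $\TDR(G)$ is its dual. The
Fourier transform $\FT_G=\FT_\torus\FT_\Rn$ is given on $\SR(G)$ by
\[
\FT_G[u](k,\xi)\coloneqq\int_\torus\int_\Rn u(t,x)\,
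\e^{-ix\cdot\xi-i\perf kt}\dd x\dd t,\qquad(k,\xi)\in\Z\times\Rn,
\]
and on $\TDR(G)$ by duality. We write $\delta_G$, $\delta_\Rn$, $\delta_\torus$
for Dirac distributions, $1_\torus$ for the constant function $1$, and
$\delta_\Z$ for the indicator function of $\{0\}\subset\Z$. Then
$\FT_\torus[\delta_\torus]=1$ and $\FT_\torus[1_\torus]=\delta_\Z$, and $\proj$
acts on the Fourier side as multiplication by $1-\delta_\Z(k)$.

We abbreviate
\[
a(\xi)\coloneqq\abs{\xi}^2+i\lambda\xi_1,\qquad
P(\xi)\coloneqq I-\frac{\xi\otimes\xi}{\abs{\xi}^2}.
\]
For $k\neq0$, the number $a(\xi)+i\perf k$ stays away from zero uniformly in
$(k,\xi)$. Indeed, if $\abs{\lambda\xi_1}\leq\pi/\per$, its imaginary part has
modulus at least $\pi/\per$, and otherwise $\lambda\neq0$ and its real part is at
least $\pi^2/(\lambda\per)^2$. Hence the symbol in \eqref{defperp}, which is
understood to vanish for $k=0$, is bounded, and $\Gperp$ is well defined.

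In the proof of \eqref{maxreg}, and only there, we use the Marcinkiewicz
multiplier theorem in the following form \cite[Corollary 5.2.5]{Grafakos}:
\emph{if $m\in C^\infty(\R^d\setminus\{0\})$ and $z^\beta D^\beta m(z)$ is bounded
for each $\beta\in\N_0^d$, then $m$ is an $L^q(\R^d)$ Fourier multiplier for all
$q\in(1,\infty)$.} The boundedness is automatic if $m$ is invariant under the
dilations $z\mapsto(s^{\kappa_1}z_1,\dots,s^{\kappa_d}z_d)$, $s>0$, with fixed
$\kappa_j>0$, because $z^\beta D^\beta m$ is then invariant too and takes all its
values on the unit sphere. Thus $P$ is an $L^q(\Rn)$ multiplier. Likewise,
$\eta/(\abs{\xi}^2+i\eta)$ and $\xi_j\xi_l/(\abs{\xi}^2+i\eta)$ are invariant
under $(\eta,\xi)\mapsto(s^2\eta,s\xi)$, which gives the familiar estimate
\begin{equation}\label{heat}
\norm{\partial_tv}_{L^q(\R\times\Rn)}+\norm{\nabla^2v}_{L^q(\R\times\Rn)}
\leq C\norm{\partial_tv-\Delta v}_{L^q(\R\times\Rn)}\qquad(1<q<\infty)
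\end{equation}
for $v\in C_0^\infty(\R\times\Rn)$. By approximation, \eqref{heat} holds for
every smooth $v$ that lies in $L^q(\R\times\Rn)$ together with all its
derivatives.

A subset of $\SR(\Rn)$ is called bounded if each Schwartz seminorm is bounded on
it. Constants $c$, $C$ may change from line to line and may depend on $n$,
$\lambda$, $\per$, $q$ and the multi-indices involved, but not on $t$, $x$ or
$\xi$.

\section{Proof of the main theorem}

For $t\in(0,\per]$ we define
\begin{equation}\label{defK}
K(t,\cdot)\coloneqq\per\,\iFT_\Rn\big[(\e^{-ta}+\rho_t)P\big],\qquad
\rho_t\coloneqq\frac{\e^{-ta}-1}{\e^{\per a}-1}.
\end{equation}
The quotient makes sense for $\xi\neq0$, where $\abs{\e^{\per a}}>1$, and it is
the sum of the series $\sum_{l\geq1}(\e^{-(t+l\per)a}-\e^{-l\per a})$. Both terms
in $K$ will be estimated with the following lemma.

\begin{lem}\label{FourierLem}
Let $\mathcal B\subset\SR(\Rn)$ be bounded and $\alpha\in\N_0^n$. There is a
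constant $C=C(\mathcal B,\alpha)$ such that
\[
\big|D_x^\alpha\iFT_\Rn[\varphi P](x)\big|\leq C(1+\abs{x})^{-n-\abs{\alpha}}
\qquad\text{for all }\varphi\in\mathcal B,\ x\in\Rn.
\]
\end{lem}

\begin{proof}
We have to estimate $\iFT_\Rn[g](x)$ for
$g(\xi)\coloneqq\xi^\alpha P(\xi)\varphi(\xi)$. All constants below are uniform
in $\varphi\in\mathcal B$. Since $\norm{g}_{L^1(\Rn)}\leq c$, we may assume
$\abs{x}\geq1$. Fix $\chi\in C_0^\infty(\Rn)$ with $\chi(\xi)=1$ for
$\abs{\xi}\leq1$ and $\chi(\xi)=0$ for $\abs{\xi}\geq2$, and put
\[
g_0(\xi)\coloneqq\chi(\abs{x}\xi)\,g(\xi),\qquad
g_1(\xi)\coloneqq\big(1-\chi(\abs{x}\xi)\big)\,g(\xi).
\]
The function $\xi^\alpha P(\xi)$ is smooth off the origin and homogeneous of
degree $\abs{\alpha}$. The derivatives $D_\xi^\beta$ of $\varphi(\xi)$ and of
$1-\chi(\abs{x}\xi)$ are bounded by $c\abs{\xi}^{-\abs{\beta}}$ with $c$
independent of $x$. By the Leibniz rule,
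$\abs{D^\beta g_1(\xi)}\leq c\abs{\xi}^{\abs{\alpha}-\abs{\beta}}$ for every
$\beta$. Moreover, $g_1$ is a Schwartz function that vanishes for
$\abs{\xi}\leq1/\abs{x}$. Choose $N\in\N$ with $2N>n+\abs{\alpha}$. Integration
by parts gives
\begin{align*}
\big|\iFT_\Rn[g](x)\big|
&\leq\norm{g_0}_{L^1(\Rn)}+\abs{x}^{-2N}\norm{\Delta_\xi^Ng_1}_{L^1(\Rn)}\\
&\leq c\int_{\abs{\xi}\leq2/\abs{x}}\abs{\xi}^{\abs{\alpha}}\dd\xi
+c\,\abs{x}^{-2N}\int_{\abs{\xi}\geq1/\abs{x}}\abs{\xi}^{\abs{\alpha}-2N}\dd\xi
\leq c\,\abs{x}^{-n-\abs{\alpha}}.\qedhere
\end{align*}
\end{proof}

We can now establish the bound announced in \eqref{idea}.

\begin{lem}\label{KernelLem}
For every $\alpha\in\N_0^n$ there is a constant $C$ such that
\begin{equation}\label{Kest}
\abs{D_x^\alpha K(t,x)}\leq C\big(\sqrt t+\abs{x}\big)^{-n-\abs{\alpha}}
\qquad\text{for all }t\in(0,\per],\ x\in\Rn.
\end{equation}
In particular,
\begin{equation}\label{Kint}
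D_x^\alpha K\in L^q(G)^{n\times n}\qquad\text{if }q\geq1\text{ and }
n<(n+\abs{\alpha})q<n+2.
\end{equation}
\end{lem}

\begin{proof}
The functions
$\varphi_t(\xi)\coloneqq\e^{-\abs{\xi}^2-i\lambda\sqrt t\,\xi_1}$,
$t\in(0,\per]$, form a bounded subset of $\SR(\Rn)$. Since
$\e^{-ta(\xi)}=\varphi_t(\sqrt t\,\xi)$ and $P(\xi)=P(\sqrt t\,\xi)$, we have
\[
\iFT_\Rn[\e^{-ta}P](x)=t^{-n/2}\,\iFT_\Rn[\varphi_tP]\big(x/\sqrt t\big).
\]
By Lemma \ref{FourierLem}, the derivative $D_x^\alpha$ of this function is
bounded by
\[
c\,t^{-(n+\abs{\alpha})/2}\big(1+\abs{x}/\sqrt t\big)^{-n-\abs{\alpha}}
=c\big(\sqrt t+\abs{x}\big)^{-n-\abs{\alpha}}.
\]

The functions $\rho_t$, $t\in(0,\per]$, also form a bounded subset of $\SR(\Rn)$.
To see this, write
\[
\rho_t=-\frac{\int\nolimits_0^t\e^{-sa}\dd s}{\int\nolimits_0^\per\e^{sa}\dd s}
=\e^{-\per a}\,\frac{\e^{-ta}-1}{1-\e^{-\per a}}.
\]
The denominator in the first expression equals $\per$ at $\xi=0$ and
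$(\e^{\per a}-1)/a\neq0$ elsewhere. Hence $\rho_t(\xi)$ extends to a smooth
function of $(t,\xi)\in[0,\per]\times\Rn$, and each of its derivatives is bounded
for $\abs{\xi}\leq1$. For $\abs{\xi}\geq1$ we differentiate the second
expression. As $a$ is a polynomial, $\abs{\e^{-ta}}\leq1$ and
$\abs{1-\e^{-\per a}}\geq1-\e^{-\per}$, each derivative $D_\xi^\beta\rho_t$ is
bounded there by $\e^{-\per\abs{\xi}^2}$ times a polynomial in $\abs{\xi}$ that
does not depend on $t$. This proves the boundedness, and Lemma \ref{FourierLem}
yields
\[
\big|D_x^\alpha\iFT_\Rn[\rho_tP](x)\big|\leq c(1+\abs{x})^{-n-\abs{\alpha}}
\leq c\big(\sqrt t+\abs{x}\big)^{-n-\abs{\alpha}}\qquad(0<t\leq\per).
\]
Adding the two estimates, we obtain \eqref{Kest}.

Finally, put $p\coloneqq(n+\abs{\alpha})q$. The substitution $x=\sqrt t\,y$ gives
\[
\int_0^\per\int_\Rn\big(\sqrt t+\abs{x}\big)^{-p}\dd x\dd t
=\int_0^\per t^{(n-p)/2}\dd t\int_\Rn(1+\abs{y})^{-p}\dd y,
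\]
which is finite for $n<p<n+2$. This proves \eqref{Kint}.
\end{proof}

It remains to connect $K$ with the purely periodic part of the fundamental
solution.

\begin{lem}\label{ReprLem}
We have $\Gperp=\proj K$ in $\TDR(G)^{n\times n}$.
\end{lem}

\begin{proof}
By \eqref{Kint}, $K$ is a tempered distribution. By Fubini's theorem,
$\FT_\Rn[K]$ is the bounded function $\per(\e^{-ta}+\rho_t)P$, and $\FT_G[K]$
consists of the Fourier coefficients of this function with respect to $t$. For
$\xi\neq0$ we have
\[
\e^{-ta}+\rho_t=\frac{\e^{-ta}}{1-\e^{-\per a}}-\frac1{\e^{\per a}-1},
\]
and the last term does not depend on $t$. For $k\neq0$ we therefore find
\[
\FT_G[K](k,\xi)=\frac{P(\xi)}{1-\e^{-\per a(\xi)}}
\int_0^\per\e^{-(a(\xi)+i\perf k)t}\dd t=\frac{P(\xi)}{a(\xi)+i\perf k}.
\]
Hence $\FT_G[\proj K]=(1-\delta_\Z)\FT_G[K]$ is the symbol in \eqref{defperp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
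We begin with \eqref{fundeq}. Let
$L\coloneqq\partial_t-\Delta+\lambda\partial_1$, whose symbol is
$a(\xi)+i\perf k$. Since $\FT_\Rn[\gamma]=-i\xi/\abs{\xi}^2$, we have
$\iFT_\Rn[P]=I\delta_\Rn-\nabla\gamma$. Thus \eqref{defperp} and \eqref{steady}
give
\[
L\Gperp=(I\delta_\Rn-\nabla\gamma)\otimes(\delta_\torus-1_\torus),\qquad
L(\varGamma\otimes1_\torus)=(I\delta_\Rn-\nabla\gamma)\otimes1_\torus.
\]
The sum of these identities is $L\GTP+\nabla\gTP=I\delta_G$. Moreover,
$\partial_i\GTP_{ij}=0$ because $\xi_iP_{ij}(\xi)=0$ and
$\partial_i\varGamma_{ij}=0$.

Next we use \eqref{Kint} with $\abs{\alpha}=0$ and $\abs{\alpha}=1$. It shows
that $K$ and $\partial_jK$ belong to $L^q(G)^{n\times n}$ for the exponents in
\eqref{int0} and \eqref{int1}, respectively. As $K(t,\cdot)$ is smooth for every
$t$, the pointwise derivative $\partial_jK$ is also the distributional one. Since
$\Gperp=\proj K$ and $\partial_j\Gperp=\proj\partial_jK$, both \eqref{int0} and
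\eqref{int1} follow.

By \eqref{Kest}, $\abs{D_x^\alpha K(t,x)}\leq C\abs{x}^{-n-\abs{\alpha}}$
uniformly in $t$, for every $\alpha$. For $x\neq0$ we may therefore differentiate
the time average of $K$ under the integral sign, which yields
\[
\abs{D_x^\alpha\Gperp(t,x)}
=\Big|D_x^\alpha K(t,x)-\int_\torus D_x^\alpha K(s,x)\dd s\Big|
\leq2C\abs{x}^{-n-\abs{\alpha}}.
\]
This implies \eqref{decay}, because $\torus$ has mass one.

We finish with \eqref{maxreg}. Let $q\in(1,\infty)$, $F\in\SR(G)^n$ and
$u\coloneqq\Gperp*F$. By \eqref{int0}, $\Gperp\in L^{q_0}(G)^{n\times n}$ for some
$q_0\in(1,q]$. By Young's inequality, the smooth function $u$ and all its
derivatives thus lie in $L^q(G)$; in particular $u\in W^{1,2,q}(G)^n$. Since
$\nabla\Gperp$ is integrable by \eqref{int1}, Young's inequality also gives
\begin{equation}\label{grad}
\norm{\nabla u}_q\leq c\norm{F}_q.
\end{equation}
From \eqref{defperp} we obtain
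\[
h\coloneqq\partial_tu-\Delta u
=\proj\,\iFT_\Rn\big[P\,\FT_\Rn[F]\big]-\lambda\partial_1u.
\]
As $P$ is an $L^q(\Rn)$ multiplier, \eqref{grad} implies
$\norm{h}_q\leq c\norm{F}_q$.

To apply \eqref{heat}, we cut off $u$ after many periods, a device familiar from
the proof of transference theorems such as de Leeuw's \cite{deLeeuw}. For
$N\in\N$ choose $\zeta_N\in C_0^\infty(\R;[0,1])$ with $\zeta_N=1$ on
$[0,N\per]$, with support in $[-\per,(N+1)\per]$, and with
$\abs{\zeta_N'}\leq2/\per$. Regard $u$ as a periodic function on $\R\times\Rn$
and put $v\coloneqq\zeta_N(t)u$. Then $\partial_tv-\Delta v=\zeta_Nh+\zeta_N'u$,
and $\zeta_N'$ vanishes outside two periods. Hence \eqref{heat} yields
\[
N^{1/q}\big(\norm{\partial_tu}_q+\norm{\nabla^2u}_q\big)
\leq c\,(N+2)^{1/q}\norm{h}_q+c\norm{u}_q
\]
with $c$ independent of $N$. Dividing by $N^{1/q}$ and letting $N\to\infty$, we
arrive at
\begin{equation}\label{top}
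\norm{\partial_tu}_q+\norm{\nabla^2u}_q\leq c\norm{h}_q\leq c\norm{F}_q.
\end{equation}
Finally, $u$ has time average zero, so that
$\abs{u(t,x)}\leq\int_0^\per\abs{\partial_tu(s,x)}\dd s$ and consequently
$\norm{u}_q\leq\per\norm{\partial_tu}_q$. Together with \eqref{grad} and
\eqref{top}, this proves \eqref{maxreg}.
\end{proof}

\end{document}
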